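\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=black, linkcolor=blue]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

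\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A.c.~spectrum beyond contractions]{Preservation and loss of absolutely continuous spectrum beyond contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A55. Secondary 47A40, 47A60, 47B10, 30H30}

\keywords{Trace class perturbations, polynomially bounded operators, power bounded operators, unitary asymptote, absolutely continuous spectrum}

\begin{abstract}
We prove that the multiplicity of the absolutely continuous spectrum of a polynomially bounded operator $T$ is preserved by every trace class perturbation $K$, with no assumption on $T+K$. Liaw and Treil obtained this when $T$ is unitary and $T+K$ is a contraction.

We also show that the statement is false for power bounded operators. There exist an operator $T$ and a rank two operator $K$ such that all powers of $T$ and of $T+K$ have norm at most $1+\e$, the powers of $T$ and of $T^*$ tend strongly to $0$, and the unitary asymptote of $T+K$ is the bilateral shift.

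The first proof rests on Bourgain's theorem about operators on the disc algebra, the second on inner functions with small Bloch norm.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{enumerate}
\item[$\D$, $\T$\quad] The open unit disc and its boundary.
\item[$\fm$\quad] Lebesgue measure on $\T$ with total mass $1$; $\|\cdot\|_p$ is the norm in $L^p=L^p(\fm)$.
\item[$L^0$\quad] Measurable functions on $\T$, modulo $\fm$-null sets, with the topology of convergence in measure; $L^0(\ell^2)$ is the $\ell^2$-valued version.
\item[$M_\xi$\quad] Multiplication by the independent variable $\xi\in\T$.
\item[$\cA$\quad] The disc algebra, i.e.~the closure of the analytic polynomials in $C(\T)$.
\item[$\fS_1$, $\fS_2$\quad] The trace class and the Hilbert--Schmidt class.
\item[$a\otimes \ell$\quad] The operator $h\mapsto \ell(h)a$, where $a$ is a vector and $\ell$ is a linear functional.
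\end{enumerate}

Hilbert spaces are complex and separable, and operators between them are bounded. Measures are finite positive Borel measures on $\T$. Unless another measure is named, a.e.~refers to $\fm$.

\section{Introduction and main results}\label{s:intro}

For a unitary operator $W$ let $N_W:\T\to\{0,1,\dots,\infty\}$ be the multiplicity function of its absolutely continuous (a.c.) part. This function is defined a.e., and it determines the a.c.~part up to unitary equivalence. The Kato--Rosenblum theorem, in the form given by Birman and Krein \cite{BK}, says that two unitary operators with trace class difference have the same function $N$.

Let us describe how $N$ extends to non-unitary operators. Let $T$ be an operator on $\cH$. Following \cite{Ke2}, we call $(X,W)$ a \emph{unitary intertwining pair} for $T$ if $W$ is a unitary operator on a space $\cK$ and $X:\cH\to\cK$ satisfies $XT=WX$. The pair is \emph{minimal} if $\ran X$ is star-cyclic for $W$, i.e.~if the vectors $W^nXh$, $n\in\Z$, $h\in\cH$, span a dense subspace of $\cK$. We define the \emph{multiplicity of the a.c.~spectrum} of $T$ by
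\begin{align}\label{e:N}
N_T:=\operatorname{ess\,sup}\{N_W : (X,W)\text{ is a minimal pair for }T\}.
\end{align}
Thus $N_T$ is the smallest (modulo null sets) measurable function that majorizes each of these functions $N_W$ a.e.

This definition agrees with the usual ones. An operator $T$ is \emph{power bounded} if $\sup_{n\ge0}\|T^n\|<\infty$. Such an operator has a \emph{unitary asymptote}, see \cite{Ke1} and \cite[Section 2]{Ke2}. This is a minimal pair $(X,W)$ such that for every pair $(X',W')$ one has $X'=ZX$ for some operator $Z$ with $ZW=W'Z$. If $(X',W')$ is minimal then $Z$ has dense range, and its polar decomposition identifies $W'$ with a direct summand of $W$. Hence $N_T=N_W$. We also recall that $\ker X=\{h: T^nh\to0\}$.

Now let $T=V\oplus T_0$ be a contraction with unitary part $V$, completely non-unitary part $T_0$ and characteristic function $\theta$, and put $\Delta=(\bI-\theta^*\theta)^{1/2}$, $\Delta_*=(\bI-\theta\theta^*)^{1/2}$ on $\T$. The unitary asymptote of $T$ is the $*$-residual part of its minimal unitary dilation, and the functional model gives
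\begin{align}\label{e:contraction}
N_T(\xi)=N_V(\xi)+\rk\Delta_*(\xi),\qquad N_{T^*}(\bar\xi)=N_V(\xi)+\rk\Delta(\xi)
\end{align}
a.e., see \cite[Chapters VI and IX]{SzNF}. So the main theorem of Liaw and Treil \cite[Theorem 1.1]{LT} reads as follows: if $U$ is unitary, $K\in\fS_1$ and $\|U+K\|\le1$, then $N_{U+K}=N_U$ and $N_{(U+K)^*}=N_{U^*}$ a.e.

An operator $T$ is \emph{polynomially bounded} if $\|p(T)\|\le M\|p\|_\infty$ for some constant $M$ and all analytic polynomials $p$. By von Neumann's inequality every contraction has this property. Our first result replaces $U$ by any polynomially bounded operator, and removes the assumption on the perturbed operator.

\begin{thm}\label{t:main}
Let $T$ be a polynomially bounded operator and let $K\in\fS_1$. Then
\begin{align*}
N_{T+K}(\xi)=N_T(\xi),\qquad N_{(T+K)^*}(\xi)=N_{T^*}(\xi)
\end{align*}
a.e.~on $\T$.
\end{thm}

Since unitary asymptotes exist for all power bounded operators, one would expect the Kato--Rosenblum theorem to hold at least for every pair of power bounded operators. Our second result shows that it does not, even for finite rank perturbations and for power bounds arbitrarily close to $1$. We call $T$ \emph{asymptotically stable} if $T^n\to0$ strongly. In this case $N_T=0$, because $\|Xh\|=\|XT^nh\|\to0$ for every unitary intertwining pair.

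\begin{thm}\label{t:example}
For every $\e>0$ there exist an operator $T$ and a rank two operator $K$, $\|K\|_{\fS_1}\le\e$, such that
\begin{itemize}
\item[(i)] $\|T^n\|\le1+\e$ and $\|(T+K)^n\|\le1+\e$ for all $n\ge0$;
\item[(ii)] $T$ and $T^*$ are asymptotically stable;
\item[(iii)] the unitary asymptote of $T+K$ is the bilateral shift of multiplicity one.
\end{itemize}
In particular, $N_T=0$ and $N_{T+K}=1$ a.e.~on $\T$.
\end{thm}

Apart from \cite{LT}, the work closest to Theorem \ref{t:main} is non-self-adjoint trace class scattering theory. Naboko \cite{Na} and Solomyak \cite{So} studied perturbations of self-adjoint and of unitary operators that need not be dissipative or contractive, and the case of unitary $T$ in Theorem \ref{t:main} is close in spirit to their results. Neidhardt \cite{Ne} developed a trace class scattering theory for maximal dissipative operators. These approaches use a spectral measure or a dilation. For a polynomially bounded operator neither is available, since by Pisier's theorem \cite{Pi} it need not be similar to a contraction. Our substitute is a theorem of Bourgain \cite{Bo1}, which has been applied to other questions on polynomially bounded operators in \cite{Bo2, BP, Ga}.

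The building blocks in Theorem \ref{t:example} are modeled on the Foguel--Hankel operators of Peller \cite{Pe}, which go back to Foguel's example \cite{Fo}. We know of no earlier example in which a trace class perturbation of a power bounded operator changes the a.c.~part of the unitary asymptote.

Theorem \ref{t:main} has the following consequences. The second one extends the results on asymptotic stability in \cite{LT} and turns them into a criterion.

\begin{cor}\label{c:1}
If $T$ is polynomially bounded, $K\in\fS_1$ and $T+K$ is power bounded, then the a.c.~parts of the unitary asymptotes of $T$ and $T+K$ are unitarily equivalent. The same holds for $T^*$ and $(T+K)^*$.
\end{cor}

\begin{cor}\label{c:2}
For a polynomially bounded operator $T$ the following are equivalent:
\begin{itemize}
\item[(i)] $T+K$ is asymptotically stable for some $K\in\fS_1$;
\item[(ii)] $N_T=0$ a.e.;
\item[(iii)] $T$ is similar to $V\oplus T_0$, where $V$ is a unitary operator with purely singular spectrum and $T_0$ is asymptotically stable (either summand may be absent).
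\end{itemize}
\end{cor}

\begin{rem}
The class $\fS_1$ in Theorem \ref{t:main} cannot be replaced by a Schatten class $\fS_p$, $p>1$, even for unitary operators; this is the Weyl--von Neumann--Kuroda theorem, see \cite[Chapter 6]{Ya}.

Taking the direct sum of the examples of Theorem \ref{t:example} with $\e=2^{-k}$, we get power bounded operators $T$ and $T+K$ with $K\in\fS_1$, $N_T=0$ and $N_{T+K}=\infty$.

If in Theorem \ref{t:example} we write $K=K_1+K_2$ with $K_1$, $K_2$ of rank one, then $N_{T+K_1}$ cannot equal both $N_T$ and $N_{T+K}$. So a rank one perturbation can already change the function $N$ of a power bounded operator. We leave open whether it can do so when the perturbed operator is also power bounded.
\end{rem}

The plan is as follows. In Section \ref{s:reduction} we express $N_T$ through a module of intertwining maps with values in $L^0$. In Section \ref{s:resolvent} we show that the resolvent of a polynomially bounded operator, placed between two Hilbert--Schmidt operators, is the Cauchy integral of an $\fS_2$-valued measure. Its boundary values give an explicit isomorphism between the modules of $T$ and $T+K$, which proves Theorem \ref{t:main} and the corollaries (Section \ref{s:proof}). Theorem \ref{t:example} is proved in Section \ref{s:example}, which is independent of Sections \ref{s:reduction}--\ref{s:proof}; a function-theoretic lemma is postponed to Section \ref{s:appendix}.

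\section{A reduction}\label{s:reduction}

Let $\cM$ be the set of all continuous linear maps $X:\cH\to L^0$. It is a module over the ring $L^0$, with $(fX)h:=f\cdot Xh$. For an operator $T$ on $\cH$ consider the submodule
\begin{align*}
\cI(T):=\{X\in\cM : XTh=\xi\, Xh\ \text{ for all }h\in\cH\}.
\end{align*}
We say that $X_1,\dots,X_n\in\cM$ are \emph{independent over} a measurable set $\sigma\subset\T$ if the relation $\sum_k f_kX_k=0$, $f_k\in L^0$, forces all $f_k$ to vanish a.e.~on $\sigma$.

\begin{lm}\label{l:reduction}
For any operator $T$, the function $N_T$ is the essential supremum of the functions $n\one_\sigma$, taken over all $n$ and $\sigma$ such that $\cI(T)$ contains $n$ elements independent over $\sigma$. In particular, if $\cI(T)$ and $\cI(T')$ are isomorphic $L^0$-modules, then $N_T=N_{T'}$ a.e.
\end{lm}

We will use the Hilbert space case of the Nikishin--Maurey factorization theorem, see \cite{Ma} or \cite[Chapter III.H]{Wo}.

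\begin{thm}[Nikishin, Maurey]\label{t:NM}
For every $X\in\cM$ there is a measurable function $g$, $g>0$ a.e., such that $gX$ is a bounded operator from $\cH$ to $L^2$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{l:reduction}]
Suppose first that $X_1,\dots,X_n\in\cI(T)$ are bounded operators into $L^2$, and consider
\begin{align*}
X:=\one_\sigma(X_1,\dots,X_n):\cH\to L^2(\sigma;\C^n).
\end{align*}
A function $f\in L^2(\sigma;\C^n)$, extended by $0$ to $\T$, is orthogonal to all $\xi^jXh$, $j\in\Z$, $h\in\cH$, if and only if the integrable function $\sum_k\bar f_k X_kh$ vanishes for every $h$. Any relation with coefficients $f_k\in L^0$ can be multiplied by $\one_\sigma(1+\sum_k|f_k|)^{-1}$. Therefore the pair $(X,M_\xi)$ is minimal if and only if $X_1,\dots,X_n$ are independent over $\sigma$.

Let now $X_1,\dots,X_n$ be arbitrary elements of $\cI(T)$ independent over $\sigma$. Multiplying them by positive functions preserves independence, so by Theorem \ref{t:NM} we may assume that they are bounded into $L^2$. Then $(X,M_\xi)$ is a minimal pair, and $N_T\ge n\one_\sigma$.

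Conversely, let $(X',W)$ be a minimal pair, let $n\ge1$, and put $\sigma:=\{N_W\ge n\}$. Some direct summand of $W$ is unitarily equivalent to $M_\xi$ on $L^2(\sigma;\C^n)$. Composing $X'$ with the projection onto this summand, we again get a minimal pair. Its $n$ coordinates belong to $\cI(T)$ and are independent over $\sigma$. Since $N_W=\sup_n n\one_{\{N_W\ge n\}}$, the lemma follows.
\end{proof}

\section{Resolvents of polynomially bounded operators}\label{s:resolvent}

In this section $T$ is polynomially bounded, so the map $p\mapsto p(T)$ extends to a bounded homomorphism $f\mapsto f(T)$ on $\cA$. We fix Hilbert--Schmidt operators $A:\ell^2\to\cH$ and $B:\cH\to\ell^2$.

\subsection{A Hilbert--Schmidt valued measure}
Bourgain \cite{Bo1} proved that every operator from $\cA$ to a Hilbert space is $2$-summing. By the Pietsch domination theorem this takes the following form, see also \cite[Theorem A]{Ga}.

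\begin{thm}[Bourgain]\label{t:Bourgain}
There is an absolute constant $C$ such that for every bounded linear operator $J$ from $\cA$ to a Hilbert space there is a measure $\mu$ with $\mu(\T)\le C\|J\|^2$ and
\begin{align*}
\|Jf\|^2\le\int_\T|f|^2\,\dd\mu\qquad\text{for all } f\in\cA.
\end{align*}
\end{thm}

The next lemma replaces the spectral theorem.

\begin{lm}\label{l:measure}
There exist a measure $\mu$ and a measurable function $F:\T\to\fS_2$, $\|F\|_{\fS_2}\le1$, such that
\begin{align}\label{e:measure}
Bf(T)A=\int_\T fF\,\dd\mu\qquad\text{for all } f\in\cA.
\end{align}
\end{lm}

\begin{proof}
Let $a_j:=Ae_j$ and $b_i:=B^*e_i$, where $(e_j)$ is the standard basis of $\ell^2$. Apply Theorem \ref{t:Bourgain} to the maps $f\mapsto f(T)a_j\in\cH$ and $f\mapsto (f(T)\,\cdot\,,b_i)\in\cH^*$. Since $A$ and $B$ are Hilbert--Schmidt, the sum $\mu$ of all the resulting measures is finite. Their densities $u_j$, $v_i$ with respect to $\mu$ satisfy $\sum_ju_j+\sum_iv_i=1$ $\mu$-a.e., and
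\begin{align*}
\|f(T)a_j\|^2\le\int_\T|f|^2u_j\,\dd\mu,\qquad \|f(T)^*b_i\|^2\le\int_\T|f|^2v_i\,\dd\mu .
\end{align*}

Fix $i$, $j$ and $f\in\cA$. For an analytic polynomial $p$ we have
\begin{align*}
(f(T)a_j,b_i)=\bigl(e^{p}(T)a_j,\ (fe^{-p})(T)^*b_i\bigr).
\end{align*}
Therefore
\begin{align}\label{e:t}
2\,|(f(T)a_j,b_i)|\le\int_\T\bigl(tu_j+t^{-1}|f|^2v_i\bigr)\,\dd\mu
\end{align}
for $t=e^{2\re p}$. Real parts of analytic polynomials are dense in the real continuous functions on $\T$, so \eqref{e:t} holds for every continuous $t>0$. By bounded $\mu$-a.e.~convergence it holds for every Borel function $t:\T\to[1/n,n]$.

Take for $t(\xi)$ the point of $[1/n,n]$ nearest to $|f(\xi)|(v_i(\xi)/u_j(\xi))^{1/2}$, and put $t(\xi)=n$ if $u_j(\xi)=0$. This choice minimizes the integrand over $[1/n,n]$, so as $n\to\infty$ the integrands decrease to $2|f|(u_jv_i)^{1/2}$. Hence
\begin{align*}
|(f(T)a_j,b_i)|\le\int_\T|f|\,(u_jv_i)^{1/2}\,\dd\mu\qquad\text{for all } f\in\cA.
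\end{align*}
By the Hahn--Banach theorem in $L^1((u_jv_i)^{1/2}\dd\mu)$ there is a Borel function $F_{ij}$ such that
\begin{align*}
|F_{ij}|\le(u_jv_i)^{1/2},\qquad (f(T)a_j,b_i)=\int_\T fF_{ij}\,\dd\mu\quad\text{for all } f\in\cA.
\end{align*}
The matrix $F=(F_{ij})$ satisfies $\|F\|_{\fS_2}^2\le\sum_ju_j\sum_iv_i\le1$ $\mu$-a.e., and \eqref{e:measure} follows.
\end{proof}

\subsection{Boundary values}
For $|\lambda|>1$ define
\begin{align*}
Q(\lambda):=B(\lambda\bI-T)^{-1}A,\qquad (Gh)(\lambda):=B(\lambda\bI-T)^{-1}h,\quad h\in\cH.
\end{align*}
Boundary values below are non-tangential limits from the exterior of the disc. For self-adjoint operators the analogue of the first assertion is classical, see \cite{BE} or \cite[Chapter 6]{Ya}.

\begin{prop}\label{p:boundary}
The following statements hold.
\begin{itemize}
\item[(i)] For a.e.~$\xi\in\T$ the boundary value $Q(\xi)$ exists in the norm of $\fS_2$.
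\item[(ii)] The operator $\bI-Q(\xi)$ is invertible for a.e.~$\xi\in\T$.
\item[(iii)] For every $h\in\cH$ the boundary values of $Gh$ exist a.e.~in the norm of $\ell^2$. They define a continuous linear map $G:\cH\to L^0(\ell^2)$, and
\begin{align}\label{e:G}
GTh=\xi\,Gh-Bh,\qquad GAc=Qc\qquad (h\in\cH,\ c\in\ell^2).
\end{align}
\end{itemize}
\end{prop}

\begin{proof}
Lemma \ref{l:measure} with $f(\zeta)=(\lambda-\zeta)^{-1}$ gives
\begin{align*}
Q(\lambda)=\int_\T\frac{F(\zeta)}{\lambda-\zeta}\,\dd\mu(\zeta).
\end{align*}
It is known that if $E$ is a Hilbert space and $F\in L^2(\mu;E)$, then the Cauchy integral of $F\,\dd\mu$ has non-tangential limits a.e.~in the norm of $E$; see e.g.~\cite[Lemma 4.2]{LT}. (The substitutions $z=1/\lambda$ and $\zeta\mapsto\bar\zeta$ reduce exterior limits to interior ones.) Taking $E=\fS_2$ we get (i).

The regularized determinant $\det_2(\bI-Q)$ is a holomorphic function of $Q\in\fS_2$, and it vanishes exactly when $\bI-Q$ is not invertible, see \cite[Chapter 1]{Ya}. Thus $\det_2(\bI-Q(\lambda))$ is analytic for $|\lambda|>1$, equals $1$ at infinity, and by (i) has the non-tangential limit $\det_2(\bI-Q(\xi))$ a.e. By the Luzin--Privalov uniqueness theorem this limit is non-zero a.e., which proves (ii).

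The existence of the limits in (iii) follows from (i), with $A$ replaced by the rank one operator $c\mapsto(c,e_1)h$. The map $G$ is then the pointwise limit of the continuous linear maps $h\mapsto (Gh)((1+1/n)\,\cdot\,)$ from $\cH$ to $L^0(\ell^2)$. It is continuous by the Banach--Steinhaus theorem for $F$-spaces. Finally, the identities $(GTh)(\lambda)=\lambda(Gh)(\lambda)-Bh$ and $(GAc)(\lambda)=Q(\lambda)c$ give \eqref{e:G} in the limit.
\end{proof}

\section{Proof of Theorem \ref{t:main} and of the corollaries}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}}
The adjoint of a polynomially bounded operator is polynomially bounded, so it is enough to prove the first identity. By Lemma \ref{l:reduction} we only need to find an isomorphism between the modules $\cI(T)$ and $\cI(T+K)$.

Write $K=AB$ with Hilbert--Schmidt operators $A:\ell^2\to\cH$ and $B:\cH\to\ell^2$, and let $Q$ and $G$ be the boundary values from Proposition \ref{p:boundary}.

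Let $X\in\cM$, and take $g$ from Theorem \ref{t:NM}. The operator $gXA:\ell^2\to L^2$ is Hilbert--Schmidt, so $\sum_j|(XAe_j)(\xi)|^2<\infty$ a.e. Denote by $\alpha_X(\xi)$ the linear functional on $\ell^2$ given by the row $((XAe_j)(\xi))_j$. By continuity,
\begin{align}\label{e:alpha}
XAc=\alpha_Xc\qquad\text{for all }c\in\ell^2,
\end{align}
and this identity determines $\alpha_X$ a.e. The map $X\mapsto\alpha_X$ is $L^0$-linear.

For $X,Y\in\cM$ define
\begin{align}\label{e:Phi}
\Phi X:=X+\alpha_X(\bI-Q)^{-1}G,\qquad \Psi Y:=Y-\alpha_YG .
\end{align}
Pointwise application of a fixed measurable family of bounded operators preserves convergence in measure. So, by Proposition \ref{p:boundary}, $\Phi$ and $\Psi$ are $L^0$-linear maps of $\cM$ into itself. From \eqref{e:alpha} and the second identity in \eqref{e:G} we get
\begin{align*}
\alpha_{\Phi X}=\alpha_X+\alpha_X(\bI-Q)^{-1}Q=\alpha_X(\bI-Q)^{-1},\qquad \alpha_{\Psi Y}=\alpha_Y(\bI-Q).
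\end{align*}
Substituting this in \eqref{e:Phi} we see that $\Psi\Phi X=X$ and $\Phi\Psi Y=Y$. Thus $\Psi$ is an automorphism of $\cM$.

By \eqref{e:alpha} we have $\alpha_YBh=YKh$. So the first identity in \eqref{e:G} gives
\begin{align*}
(\Psi Y)Th-\xi\,(\Psi Y)h&=YTh-\xi\,Yh-\alpha_Y(GTh-\xi\,Gh)\\
&=Y(T+K)h-\xi\,Yh
\end{align*}
for all $Y\in\cM$ and $h\in\cH$. Hence $Y\in\cI(T+K)$ if and only if $\Psi Y\in\cI(T)$, and $\Psi$ restricts to the required isomorphism. \hfill\qed

\begin{rem*}
Formulas \eqref{e:Phi} are versions of the stationary formulas for wave operators, cf.~\cite{Ya}. Indeed, if $T+K$ is power bounded and $X\in\cI(T)$ is bounded into $L^2$, then summation by parts and the resolvent identity give, for $0<r<1$,
\begin{align*}
(1-r)\sum_{n\ge0}r^nM_\xi^{-n}X(T+K)^nh=Xh+\alpha_X\bigl(\bI-Q(\xi/r)\bigr)^{-1}(Gh)(\xi/r).
\end{align*}
The left side is bounded in $L^2$ and the right side converges a.e.~as $r\to1$. So in this case $\Phi X$ is bounded into $L^2$, and it is the weak Abel limit of $M_\xi^{-n}X(T+K)^n$.
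\end{rem*}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:1}]
For a power bounded operator, $N$ is the multiplicity function of the a.c.~part of its unitary asymptote, see Section \ref{s:intro}. So Theorem \ref{t:main} applies directly.
\end{proof}

For Corollary \ref{c:2} we need Mlak's Lebesgue decomposition.

\begin{prop}[see {\cite[Sections 3 and 4]{Ke2}}]\label{p:Mlak}
A polynomially bounded operator is similar to $V\oplus T_0$, where $V$ is a unitary operator with purely singular spectrum and $T_0$ is a polynomially bounded operator with the following property: if $XT_0=WX$ and $W$ is unitary with purely singular spectrum, then $X=0$.
\end{prop}

\begin{proof}[Proof of Corollary \ref{c:2}]
If (i) holds, then $N_T=N_{T+K}=0$ by Theorem \ref{t:main}.

Assume (ii). Take $V$ and $T_0$ from Proposition \ref{p:Mlak}, and let $(X,W)$ be the unitary asymptote of $T_0$. By that proposition and by minimality, $W$ has no singular part. By \eqref{e:N} we have $N_W\le N_{V\oplus T_0}=N_T=0$, so $W$ has no a.c.~part either. Hence $X=0$, which means that $T_0$ is asymptotically stable. This is (iii).

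Assume (iii). On the space where $V$ acts choose $\Gamma$, $0\le\Gamma\le\bI$, such that $\bI-\Gamma$ is an injective trace class operator. Then $\|\Gamma Vx\|<\|x\|$ for $x\ne0$, so $\Gamma V$ is a completely non-unitary contraction. Theorem \ref{t:main} gives $N_{\Gamma V}=N_V=0$, and by \eqref{e:contraction} the defect function $\Delta_*$ of $\Gamma V$ vanishes. Therefore $\Gamma V$ is asymptotically stable, see \cite[Proposition VI.3.5]{SzNF}. So $\Gamma V\oplus T_0$ is an asymptotically stable trace class perturbation of $V\oplus T_0$, and (i) follows by similarity.
\end{proof}

\section{Proof of Theorem \ref{t:example}}\label{s:example}

Both operators will be small perturbations of a direct sum of nilpotent matrices. Under $T+K$ each summand passes a signal to the next one with almost no loss, although the coupling between them has very small norm.

\subsection{The building block}
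By a \emph{block} we mean a quadruple $(\cE,S,a,\ell)$, where $\cE$ is a Hilbert space of finite dimension $d$, $S$ is a nilpotent operator on $\cE$, $a\in\cE$, and $\ell$ is a linear functional on $\cE$. Given an initial state $u\in\cE$ and an \emph{input} polynomial $q=\sum_{t\ge1}q_tz^t$, define the states $x(t)$ and the \emph{output} $y=\sum_{t\ge1}y_tz^t$ by
\begin{align}\label{e:system}
x(0)=u,\qquad x(t)=Sx(t-1)+q_ta,\qquad y_t=\ell(x(t-1)).
\end{align}
Solving the recursion we find
\begin{align}\label{e:output}
y=Ou+\beta q,\qquad\text{where}\quad Ou:=\sum_{t=1}^d\ell(S^{t-1}u)z^t,\quad\beta:=Oa .
\end{align}
We write $P_nq:=\sum_{t\le n}q_tz^t$.

\begin{lm}\label{l:block}
For every $\delta\in(0,1)$ and every integer $D\ge1$ there is a block such that
\begin{itemize}
\item[(i)] $\|\ell\|\le\delta$;
\item[(ii)] $\|\beta\|_\infty\le1$ and $\|1-|\beta|\|_2\le\delta$;
\item[(iii)] for all $u\in\cE$, all inputs $q$ of degree at most $D$ and all $n\ge0$,
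\begin{align}\label{e:energy}
\|x(n)\|^2+\|P_ny\|_2^2\le(1+\delta)^2\bigl(\|u\|^2+\|P_nq\|_2^2\bigr).
\end{align}
\end{itemize}
In particular, $\|S^n\|\le1+\delta$ for all $n$, and $\|a\|\le2$.
\end{lm}

The proof uses the following fact, which is verified in Section \ref{s:appendix}.

\begin{lm}\label{l:Bloch}
For every $\eta>0$ there is a polynomial $\beta(z)=\sum_{k=1}^dc_kz^k$ such that
\begin{align*}
\|\beta\|_\infty\le1,\qquad\|1-|\beta|^2\|_2\le\eta,\qquad\sup_{z\in\D}\,(1-|z|^2)|\beta'(z)|\le\eta .
\end{align*}
\end{lm}

\begin{proof}[Proof of Lemma \ref{l:block}]
Take $\beta$ from Lemma \ref{l:Bloch}, with $\eta\le\delta$ to be chosen at the end, and put $c_k=0$ for $k>d$. In this proof $|u|$ denotes the standard $\ell^2$ norm of a sequence $u$.

We first claim that the Hankel matrices
\begin{align}\label{e:Hankel}
H_n:=\Bigl(\frac{c_{i+j+n+1}}{i+j+n+1}\Bigr)_{i,j\ge0}\qquad\text{satisfy}\qquad\|H_n\|\le\frac{2\eta}{n+1},\quad n\ge0 .
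\end{align}
Let $m_2$ be the normalized area measure on $\D$. Since $\int_0^1s^{k-1}\log(1/s)\,\dd s=k^{-2}$, we have $c_k/k=\int_\D\beta'(z)\bar z^{k-1}\log|z|^{-2}\,\dd m_2$. So for finitely supported sequences $u$ and $v$,
\begin{align*}
\sum_{i,j}(H_n)_{ij}u_iv_j=\int_\D\beta'(z)\,\bar z^n\Bigl(\sum_iu_i\bar z^i\Bigr)\Bigl(\sum_jv_j\bar z^j\Bigr)\log|z|^{-2}\,\dd m_2 .
\end{align*}
By the Cauchy--Schwarz inequality on each circle $|z|^2=s$, the modulus of the right side is at most $\eta|u||v|$ times
\begin{align*}
\int_0^1s^{n/2}\,\frac{\log(1/s)}{1-s}\,\dd s=\sum_{k\ge1}\frac1{(k+n/2)^2}\le\frac2{n+1}.
\end{align*}
This proves \eqref{e:Hankel}.

Let $\cE=\C^d$ with the basis $e_0,\dots,e_{d-1}$, and put $e_i=0$ for $i\ge d$. For $u=\sum_iu_ie_i$ define
\begin{align*}
Se_i:=e_{i+1},\qquad a:=e_0,\qquad\ell(u):=\sum_ic_{i+1}u_i .
\end{align*}
Then $Ou=\sum_{t\ge1}z^t\sum_ic_{i+t}u_i$. In particular $Oa$ is the chosen polynomial $\beta$, and (ii) holds. Define $\Lambda:\cE\to\ell^2$ by
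\begin{align*}
(\Lambda u)_j:=\sum_i\frac{i+1}{i+j+1}\,c_{i+j+1}u_i,\qquad j\ge0,
\end{align*}
and equip $\cE$ with the Hilbert norm
\begin{align}\label{e:norm}
\|u\|^2:=\|Ou\|_2^2+\delta|u|^2+\delta^{-2}|\Lambda u|^2 .
\end{align}
Since $\ell(u)=(\Lambda u)_0$, we have (i).

It remains to prove (iii). The left side of \eqref{e:energy} depends on $q$ only through $P_nq$. So we may assume that $q=P_nq$, and also that $\|u\|^2+\|q\|_2^2=1$. Then $|u|\le\delta^{-1/2}$, $|\Lambda u|\le\delta$, $\sum_t|q_t|\le D^{1/2}$, and
\begin{align}\label{e:state}
x(n)=S^nu+\sum_{t=1}^nq_te_{n-t}.
\end{align}
We estimate the three terms of $\|x(n)\|^2$ separately.

The input vanishes after time $n$, so $y=P_ny+z^nOx(n)$, and the two summands are orthogonal. Put $\check u:=\sum_iu_i\bar\xi^{\,i}$. Then $Ou$ is the part of $\beta\check u$ with positive frequencies, and $\check u\perp q$. Therefore
\begin{align*}
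|(Ou,\beta q)|=|(\beta\check u,\beta q)|=\bigl|\bigl(\check u,(|\beta|^2-1)q\bigr)\bigr|\le\eta\,|u|\,\|q\|_\infty\le\eta(D/\delta)^{1/2}.
\end{align*}
Together with \eqref{e:output} this gives
\begin{align}\label{e:term1}
\|Ox(n)\|_2^2+\|P_ny\|_2^2=\|y\|_2^2\le\|Ou\|_2^2+\|q\|_2^2+2\eta(D/\delta)^{1/2}.
\end{align}

The two summands in \eqref{e:state} are supported on the coordinates $i\ge n$ and $i<n$ respectively, so
\begin{align}\label{e:term2}
|x(n)|^2\le|u|^2+\|q\|_2^2 .
\end{align}

Finally, the definition of $\Lambda$ gives
\begin{align*}
(\Lambda S^nu)_j=(\Lambda u)_{j+n}+n(H_nu)_j,\qquad\Lambda e_i=(i+1)H_ie_0 .
\end{align*}
By \eqref{e:Hankel} and \eqref{e:state} we get
\begin{align}\label{e:term3}
|\Lambda x(n)|\le|\Lambda u|+2\eta\bigl(\delta^{-1/2}+D^{1/2}\bigr).
\end{align}

Combining \eqref{e:term1}--\eqref{e:term3} according to \eqref{e:norm}, we obtain
\begin{align*}
\|x(n)\|^2+\|P_ny\|_2^2\le\|u\|^2+(1+\delta)\|q\|_2^2+C\eta\le1+\delta+C\eta,
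\end{align*}
where $C$ depends only on $\delta$ and $D$. Choosing $\eta$ with $C\eta\le\delta$ we get (iii). The last assertions of the lemma follow from (iii) with $q=0$, and with $u=0$, $q=z$, $n=1$.
\end{proof}

\subsection{The operators $T$ and $K$}
For $0<\tau\le1/2$ put
\begin{align*}
\rho_j:=\tau^{j^2/4},\qquad\Pi_k:=\prod_{j>k}(1+2\tau^j).
\end{align*}
Fix $\tau$ so small that $4\tau\le\e$, $\Pi_0\le1+\e$ and $\sum_{j\ge1}\rho_j\le1$. For $j,k\ge1$ let
\begin{align*}
\gamma_{j,k}:=\begin{cases}\rho_j/\rho_{k+1}&\text{if }j-k\text{ is odd},\\ 0&\text{if }j-k\text{ is even}.\end{cases}
\end{align*}
This matrix has rank two and zero diagonal, and
\begin{align}\label{e:gamma}
\gamma_{m+1,m}=1\quad(m\ge1),\qquad\gamma_{m+1,k}=\tau^m\gamma_{m-1,k}\quad(m\ge2).
\end{align}
Its part above the diagonal will be used in $T$, and its part below the diagonal in $T+K$.

We choose blocks $(\cE_m,S_m,a_m,\ell_m)$, $m\ge1$, by induction. Denote by $d_m$, $O_m$, $\beta_m$ the associated objects, and put
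\begin{align*}
\cH_m:=\cE_1\oplus\dots\oplus\cE_m,\qquad D_m:=1+d_1+\dots+d_m,\qquad D_0:=1.
\end{align*}
On $\cH_m$ define
\begin{align*}
T_m:=S_1\oplus\dots\oplus S_m-\sum_{j<k\le m}\gamma_{j,k}\,a_j\otimes\ell_k .
\end{align*}
This operator is block upper triangular with nilpotent diagonal, so $T_m^{D_m}=0$.

Suppose that the first $m-1$ blocks are chosen, and put $f_m:=\sum_{j<m}\gamma_{j,m}a_j$. Take $\delta_m>0$ such that
\begin{align}\label{e:delta}
\delta_m\le\tau^m\rho_{m+1},\qquad2\delta_m\sum_{t\ge0}\|T_{m-1}^tf_m\|\le\tau^m .
\end{align}
The sum has finitely many non-zero terms, and for $m=1$ the second condition is omitted. The $m$th block is the one given by Lemma \ref{l:block} for $\delta=\delta_m$ and $D=D_{m-1}$.

For $m\ge2$ we have
\begin{align*}
T_m^n-T_{m-1}^n\oplus S_m^n=-\sum_{t=0}^{n-1}\bigl(T_{m-1}^tf_m\bigr)\otimes\bigl(\ell_mS_m^{n-1-t}\bigr).
\end{align*}
By \eqref{e:delta} this operator has norm at most $\tau^m$, and it vanishes for $n\ge D_m$. Each $T_m$ extends $T_{m-1}$. So, summing over $m$, we see that the $T_m$ are the restrictions of a bounded operator $T$ on $\cH:=\bigoplus_m\cE_m$, and that
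\begin{align}\label{e:T-S}
\|T^n-S^n\|\le\sum_{m\ge1:\,D_m>n}\tau^m,\qquad\text{where}\quad S:=\bigoplus_mS_m .
\end{align}
We have $\|S^n\|\le1+\tau$, and both $S$ and $S^*$ are asymptotically stable because the summands are nilpotent. The right side of \eqref{e:T-S} is at most $2\tau$ and tends to $0$ as $n\to\infty$. Hence $\|T^n\|\le1+\e$ for all $n$, and $T$ and $T^*$ are asymptotically stable.

Now define
\begin{align*}
K:=\sum_{j,k}\gamma_{j,k}\,a_j\otimes\ell_k
=\sum_{j\text{ even}}\rho_ja_j\otimes\sum_{k\text{ odd}}\frac{\ell_k}{\rho_{k+1}}+\sum_{j\text{ odd}}\rho_ja_j\otimes\sum_{k\text{ even}}\frac{\ell_k}{\rho_{k+1}} .
\end{align*}
This operator has rank two, and $\|K\|_{\fS_1}\le2\sum_j\rho_j\sum_k\tau^k\le\e$ by \eqref{e:delta}. Since $\gamma_{j,j}=0$,
\begin{align}\label{e:R}
R:=T+K=S+\sum_{j>k}\gamma_{j,k}\,a_j\otimes\ell_k .
\end{align}

\subsection{Estimating the powers of $T+K$}
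Let $h=\bigoplus_mh_m\in\cH$ and write $R^nh=\bigoplus_mx_m(n)$. Compare \eqref{e:R} with \eqref{e:system}. The vectors $x_m(n)$ are the states of the $m$th block with the initial state $h_m$ and the input $\sum_{k<m}\gamma_{m,k}y^{(k)}$, where $y^{(k)}$ is the output of the $k$th block.

Denote by $Z_mh$ the input of the block with number $m+1$. Then $Z_0=0$, and we also put $Z_{-1}=0$. By \eqref{e:gamma} and \eqref{e:output}, for $m\ge1$,
\begin{align}\label{e:Z}
Z_mh=y^{(m)}+\tau^mZ_{m-2}h,\qquad y^{(m)}=O_mh_m+\beta_mZ_{m-1}h .
\end{align}
By induction $Z_mh$ is a polynomial of degree at most $D_m$. So \eqref{e:energy} applies to every block.

Fix $n$, and define $E_m\ge0$, $m\ge-1$, by
\begin{align*}
E_m^2:=\sum_{j\le m}\|x_j(n)\|^2+\|P_nZ_mh\|_2^2+\sum_{j>m}\|h_j\|^2 ,
\end{align*}
where $j$ runs over positive integers. Then $E_{-1}=E_0=\|h\|$. From \eqref{e:Z}, the triangle inequality and \eqref{e:energy} we get
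\begin{align*}
E_m\le(1+\delta_m)E_{m-1}+\tau^m\|P_nZ_{m-2}h\|_2\le(1+2\tau^m)\max(E_{m-1},E_{m-2}).
\end{align*}
Consequently
\begin{align}\label{e:E}
E_m\le\Pi_k\max(E_k,E_{k-1}),\qquad m\ge k\ge0 .
\end{align}
Take $k=0$. Letting $m\to\infty$ with $n$ fixed, or $n\to\infty$ with $m$ fixed, we obtain
\begin{align}\label{e:bounds}
\|R^nh\|\le\Pi_0\|h\|,\qquad\|Z_mh\|_2\le\Pi_0\|h\| .
\end{align}
Assertions (i) and (ii) of Theorem \ref{t:example} are now proved.

We will need one more consequence of \eqref{e:E}. The input of the $j$th block vanishes after time $D_{j-1}$, so $x_j(n)=0$ for $n\ge D_j$. Therefore
\begin{align}\label{e:tail}
\|R^nh\|\le\Pi_k\max\bigl(\|Z_kh\|_2,\|Z_{k-1}h\|_2\bigr)\qquad\text{if }h\in\cH_{k-1},\ n\ge D_k .
\end{align}

\subsection{Computing the unitary asymptote of $T+K$}
The polynomials $\beta_j$ are non-zero, so the functions $\omega_m:=\prod_{j\le m}|\beta_j|/\beta_j$ are defined and unimodular a.e. Put $X_m:=\omega_mZ_m:\cH\to L^2$. We claim that the operators $X_m$ converge strongly.

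By \eqref{e:bounds} it is enough to consider $h\in\cH_k$. For $m>k$ formula \eqref{e:Z} becomes
\begin{align*}
Z_mh=\beta_mZ_{m-1}h+\tau^mZ_{m-2}h .
\end{align*}
Hence $\|Z_mh\|_\infty\le\Pi_0L$ for all $m\ge k-1$, where $L:=\max(\|Z_kh\|_\infty,\|Z_{k-1}h\|_\infty)$. Moreover,
\begin{align*}
X_mh-X_{m-1}h=(|\beta_m|-1)X_{m-1}h+\tau^m\omega_mZ_{m-2}h ,
\end{align*}
and so by Lemma \ref{l:block}(ii)
\begin{align}\label{e:Cauchy}
\|X_mh-X_{m-1}h\|_2\le2\tau^m\Pi_0L,\qquad m>k .
\end{align}
This proves the claim. Let $X:\cH\to L^2$ be the limit.

Replacing $h$ by $Rh$ shifts time by one step. Therefore, on $\T$,
\begin{align*}
Z_mRh=\bar\xi\,Z_mh-\sum_{k\le m}\gamma_{m+1,k}\,\ell_k(h_k).
\end{align*}
By \eqref{e:delta} the last sum has modulus at most $\rho_{m+1}\|h\|$, which tends to $0$. Hence $XR=M_\xi^*X$. The operator $M_\xi^*$ on $L^2$ is a bilateral shift of multiplicity one.

For $h=a_k$ we have $Z_mh=0$ for $m<k$, and $Z_kh=\beta_k$. So $L\le1$, and \eqref{e:Cauchy} shows that $\|Xa_k-\omega_k\beta_k\|_2\to0$ as $k\to\infty$. Thus $|Xa_k|\to1$ in $L^2$. There is therefore no set of positive measure on which all functions in $\ran X$ vanish, which means that the pair $(X,M_\xi^*)$ is minimal.

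Finally, $\|Z_kh\|_2\to\|Xh\|_2$ and $\Pi_k\to1$ as $k\to\infty$. So \eqref{e:tail} gives
\begin{align*}
\limsup_{n\to\infty}\|R^nh\|\le\|Xh\|_2
\end{align*}
for $h\in\bigcup_k\cH_k$, and by \eqref{e:bounds} for all $h\in\cH$. A minimal pair satisfying this inequality is a unitary asymptote, see \cite[Proposition 1]{Ke2}. This proves assertion (iii) and completes the proof of Theorem \ref{t:example}. \hfill\qed

\section{Appendix: Polynomials with small Bloch norm}\label{s:appendix}

The construction of inner functions with small derivative by means of covering maps is known, see \cite{AAN} for much finer results. We include the short argument that we need.

\begin{proof}[Proof of Lemma \ref{l:Bloch}]
Given $r>0$, choose a finite set $\Sigma\subset\D\setminus\{0\}$ such that $\D\setminus\Sigma$ contains no disc of radius $r$. Let $\f:\D\to\D\setminus\Sigma$ be an analytic universal covering map with $\f(0)=0$.

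By Bloch's theorem, for each $z\in\D$ the range of $\f$ contains a disc of radius $c(1-|z|^2)|\f'(z)|$, where $c>0$ is an absolute constant. So, taking $r=c\eta$, we get $(1-|z|^2)|\f'(z)|\le\eta$ on $\D$.

No radial limit of $\f$ lies in $\D\setminus\Sigma$. Indeed, otherwise the end of the radius would stay in one sheet over a small disc around the limit, and so would converge to a point of $\D$. Each of the finitely many points of $\Sigma$ is a radial limit only on a null set, since $\f$ is bounded and non-constant. Hence $|\f|=1$ a.e.~on $\T$.

Let $\beta$ be a Fej\'er mean of $\f$. It is a polynomial, and it is an average of rotations of $\f$. So $\beta(0)=0$, $\|\beta\|_\infty\le1$ and $(1-|z|^2)|\beta'(z)|\le\eta$ on $\D$. If the order of the mean is large enough, then also $\|1-|\beta|^2\|_2\le2\|\f-\beta\|_2\le\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAN} A.~B.~Aleksandrov, J.~M.~Anderson, A.~Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. (3) \textbf{79} (1999), 318--352.

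\bibitem{BP} H.~Bercovici, B.~Prunaru, \emph{Quasiaffine transforms of polynomially bounded operators}, Arch. Math. (Basel) \textbf{71} (1998), 384--387.

\bibitem{BE} M.~Sh.~Birman, S.~B.~Entina, \emph{The stationary method in the abstract theory of scattering}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 401--430.

\bibitem{BK} M.~Sh.~Birman, M.~G.~Krein, \emph{On the theory of wave operators and scattering operators}, Dokl. Akad. Nauk SSSR \textbf{144} (1962), 475--478.

\bibitem{Bo1} J.~Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{Bo2} J.~Bourgain, \emph{On the similarity problem for polynomially bounded operators on Hilbert space}, Israel J. Math. \textbf{54} (1986), 227--241.

\bibitem{Fo} S.~R.~Foguel, \emph{A counterexample to a problem of Sz.-Nagy}, Proc. Amer. Math. Soc. \textbf{15} (1964), 788--790.

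\bibitem{Ga} M.~F.~Gamal', \emph{On existence of shift-type invariant subspaces for polynomially bounded operators}, arXiv:1812.01419.

\bibitem{Ke1} L.~K\'erchy, \emph{Isometric asymptotes of power bounded operators}, Indiana Univ. Math. J. \textbf{38} (1989), 173--188.

\bibitem{Ke2} L.~K\'erchy, \emph{Quasianalytic polynomially bounded operators}, in: Operator Theory: the State of the Art, Theta, Bucharest, 2016, 75--101; arXiv:1503.06691.

\bibitem{LT} C.~Liaw, S.~Treil, \emph{Preservation of absolutely continuous spectrum for contractive operators}, arXiv:2010.07908.

\bibitem{Ma} B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{Na} S.~N.~Naboko, \emph{Functional model of perturbation theory and its applications to scattering theory}, Trudy Mat. Inst. Steklov. \textbf{147} (1980), 86--114.

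\bibitem{Ne} H.~Neidhardt, \emph{A nuclear dissipative scattering theory}, J. Operator Theory \textbf{14} (1985), 57--66.

\bibitem{Pe} V.~V.~Peller, \emph{Estimates of functions of power bounded operators on Hilbert spaces}, J. Operator Theory \textbf{7} (1982), 341--372.

\bibitem{Pi} G.~Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. \textbf{10} (1997), 351--369.

\bibitem{So} B.~M.~Solomyak, \emph{Scattering theory for almost unitary operators, and a functional model}, Zap. Nauchn. Sem. LOMI \textbf{178} (1989), 92--119.

\bibitem{SzNF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici, L.~K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\bibitem{Wo} P.~Wojtaszczyk, \emph{Banach spaces for analysts}, Cambridge University Press, Cambridge, 1991.

\bibitem{Ya} D.~R.~Yafaev, \emph{Mathematical scattering theory. General theory}, American Mathematical Society, Providence, RI, 1992.

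\end{thebibliography}

\end{document}
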